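\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\centerline{\large\bf Two-dimensional QCD at large $N_c$:}
\centerline{\large\bf equation of state and phase transition}
\vskip 12mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vskip 5mm

We determine the pressure of two-dimensional $U(N_c)$ QCD for all temperatures
and quark masses, up to an error that we bound uniformly in the ultraviolet
cutoff. At fixed temperature there is no term of order $N_c$. For fixed quark
mass and string tension $\sigma$ there is a large $N_c$ phase transition at
$T_c=(8\sigma N_c/\pi^3N_f)^{1/2}$, and we obtain the equation of state on both
sides of it in closed form.

\newpage

When the number of colours $N\equiv N_c$ is large, confinement can be read off
from the pressure. A gas of colour singlets has a pressure of order $N^0$,
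whereas free quarks contribute at order $N$ and free gluons at order $N^2$
\cite{thorn}. The simplest theory in which to ask how one behaviour turns into
the other is the 't~Hooft model \cite{thooft}. McLerran and Sen \cite{ms}
resummed its graphs into a meson gas and argued that it does not deconfine at
any finite temperature. Hansson and Zahed \cite{hz} used the planar quark
propagator to show that the thermal $O(N)$ term is independent of the coupling.
They could not exclude a term proportional to $NT^2$, and they suggested, by
counting meson states, that the phase might change at $T\sim g\sqrt N$.

Later work studied the model on a circle, which is equivalent to finite
temperature, and reached conflicting conclusions about the eigenvalues of the
Polyakov loop. Dhar, Mandal and Wadia \cite{dmw} took massless quarks and a
circumference of order $N^{-1/2}$. They found a semicircle distribution on a
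decompactified line, with no transition. This was disputed by Engelhardt
\cite{eng} and by Sch\"on and Thies \cite{st}. The latter took the eigenvalues
to be uniformly distributed, and found in the Hartree--Fock approximation
neither a pressure of order $N$ nor a transition. A third order transition of
the Gross--Witten--Wadia type \cite{gww} is known for a gas of \emph{static}
quarks \cite{gps}, and transitions at $T^2\sim N$ are known for vector models
on a sphere \cite{vector}. In this paper we treat dynamical quarks on the
infinite line. We derive upper and lower bounds on the free energy at finite
$N$ which remove the $NT^2$ ambiguity, establish the transition, and give the
leading pressure all the way from the meson gas to the quark gas.

We take the gauge group $U(N)$, $N\ge2$, as in \cite{thooft}, and $N_f$
flavours of mass $m\ge0$. As a regulator we divide Euclidean time into an even
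number $n$ of steps, $\beta=1/T=na$, and keep space continuous. Translations in
\emph{space} are then generated by the Kogut--Susskind Hamiltonian \cite{ks} on
a ring of $n$ sites,
\begin{equation}
H=\frac{\sigma a}{N}\sum_s\tr E_s^2
-\frac{i}{2a}\sum_s\big(\psi_s^\dagger U_s\psi_{s+1}-{\rm h.c.}\big)
+m\sum_s(-1)^s\psi_s^\dagger\psi_s ,
\label{H}
\end{equation}
with $\psi_{n+1}=-\psi_1$. Here $-\tr E^2$ is the Laplacian of the metric
$\tr dU^\dagger dU$. Thus $\sigma$ is the string tension, and $\sigma=g^2/2$ in
the normalization of \cite{thooft,hz}. Physical states are gauge invariant, the
state with odd sites full and even sites empty being neutral. For a system of
length $L$ the partition function is $Z=\Tr_{\rm phys}e^{-LH}$. We send
$L\to\infty$ first, at finite $N$. If $E(\beta)$ is the lowest physical
eigenvalue of $H$, the free energy density and the pressure are
\begin{equation}
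f(T)=E(\beta)/\beta,\qquad p(T)=f(0)-f(T),
\end{equation}
where $f(0)$ is the limit $n\to\infty$ at fixed $a$.

To state the result we define
\begin{equation}
u(\theta)=-\beta\int_{-\infty}^{\infty}\frac{dy}{2\pi}
\ln\big|1+e^{-\beta w(y)+i\theta}\big|^2,
\qquad \sinh aw=a\sqrt{y^2+m^2},
\label{u}
\end{equation}
and
\begin{equation}
P(T)=-\min_\rho\Big\{\sigma N^2\Big(\frac{\pi^2}{3}\int\rho^3\,d\theta
-\frac1{12}\Big)+NN_fT^2\int\rho\,u\,d\theta\Big\},
\label{P}
\end{equation}
where $\rho$ runs over probability densities on $[-\pi,\pi]$. Throughout, $c$,
$C$ and the constants implied by $O(\cdot)$ are positive and depend only on
$N_f$. We shall prove that \emph{for all $N$ and $m$, all spacings with
$a^2\sigma N\le c$, and all temperatures $T=1/na$,}
\begin{equation}
|p(T)-P(T)|\le C\,(\sigma N+T^2)\ln N ,
\label{main}
\end{equation}
\begin{equation}
0\le p(T)\le C\Big[\,T^4/\sigma+\sqrt\sigma\,T\,(N\ln N)^{3/4}\Big].
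\label{low}
\end{equation}
The constants do not depend on $a$, so both statements hold for every limit
point of $p$ as $a\to0$, with $w=\sqrt{y^2+m^2}$. By (\ref{low}), $p/N\to0$ at
fixed $T$. For $T^2\sim\sigma N$ and $m\lesssim T$, $P$ is of order
$\sigma N^2$, and (\ref{main}) gives the pressure with relative error
$O(N^{-1}\ln N)$.

The strategy is to avoid the strongly coupled region $T\lesssim\sqrt\sigma$
altogether. Above it we bound $E(\beta)$ from both sides by the energy of $N$
free fermions on an interval. Low temperatures, and the vacuum energy itself,
are then controlled by the following property:
\begin{equation}
f(0)\ \hbox{exists},\qquad p\ge0,\qquad p(T)/T\ \hbox{is nondecreasing}.
\label{conv}
\end{equation}

We prove (\ref{conv}) by constructing a positive transfer matrix in the time
direction, along the lines of \cite{transfer}. Write
$H=H_E+H_m+Q+Q^\dagger$, where $H_E$ and $H_m$ are the electric and mass terms
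and $Q$ moves fermions from even to odd sites. Let $\Pi$ be the projector on
physical states and put $\epsilon=L/r$. Since $H-H_E$ is bounded, $Z$ is the
limit as $r\to\infty$ of
\[
Z_r=\Tr\big(\Pi\,e^{-\epsilon H_E}e^{-\epsilon H_m}\,
e^{-\epsilon Q}e^{-\epsilon Q^\dagger}\big)^r>0 .
\]
After a particle--hole transformation on the odd sites, $Q$ contains only
annihilation operators. Insert coherent states between $e^{-\epsilon Q}$ and
$e^{-\epsilon Q^\dagger}$, and write each $\Pi$ as an integral over spatial
links $Y_s(x)$. Up to the $n$th power of a constant, $Z_r$ becomes a lattice
gauge theory with a heat kernel on each plaquette and the fermion action
\[
-\frac{i\epsilon}{2a}\sum_s\bar\psi_s\big(U_s\psi_{s+1}
-U_{s-1}^\dagger\psi_{s-1}-D_s\psi_s\big).
\]
Now $\psi_s$ has $rNN_f$ components. We have $D_s=D(Y_s)$ for even $s$ and
$D_s=D(Y_s)^\dagger$ for odd $s$, where
$D(Y)=(2a/i\epsilon)(1-e^{-\epsilon m}{\cal S}_Y)$ and ${\cal S}_Y$ is the
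covariant antiperiodic shift in $x$.

Introducing $U_{s-1}^\dagger\psi_{s-1}$ as a second variable makes the
difference operator first order. Its determinant is therefore, up to a constant
sign,
\[
\prod_s\det U_s\cdot\det\big(1+U_n^\dagger M_n\cdots U_1^\dagger M_1\big),
\qquad M_s=\begin{pmatrix}D_s&1\\1&0\end{pmatrix}.
\]
Use $\det(1+X)=\Tr\Gamma(X)$, where $\Gamma(X)$ is the action of $X$ on the
exterior algebra, and consider functions of $Y$ with values in that algebra.
The plaquettes between two time slices act on these functions as a heat
operator. The integral over $U_s$, with the unitary factor
$\det U_s\,\Gamma(U_s^\dagger)$, is a group average, and hence an orthogonal
projector. It commutes with the heat operator, so their product ${\cal K}$ is
positive and of trace class. Let $M$ be the matrix $M_s$ of an even slice and
put $A={\cal K}^{1/2}\Gamma(M){\cal K}^{1/2}$. An odd slice gives $A^\dagger$,
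so
\[
Z_r={\rm const}^{\,n}\,\Tr(AA^\dagger)^{n/2},
\]
where $A$ is independent of $n$ and the phase is fixed by $Z_r>0$. Thus
$Z_r=\sum_\alpha e^{-\beta{\cal E}_\alpha}$ with real ${\cal E}_\alpha$
independent of $\beta$, and $T\ln Z_r$ is nondecreasing and convex in $T$. Both
properties pass to $-f$ in the limits $r\to\infty$ and $L\to\infty$. The
neutral state without electric flux gives $f\le0$, so $f$ has a finite limit as
$T\to0$. This proves (\ref{conv}).

Next we solve Gauss' law. The result is the lattice form of the Coulomb gauge
Hamiltonian used in \cite{dmw,st}. Almost every link configuration is gauge
equivalent to $U_s={\rm diag}(e^{i\theta_i/n})$ for all $s$, with $\theta$ in
the simplex ${\cal D}=\{-\pi<\theta_1<\dots<\theta_N<\pi\}$. The
$e^{i\theta_i}$ are the eigenvalues of the Polyakov loop. The measure is
$\Delta^2d\theta$ with $\Delta\propto\prod_{i<j}\sin\frac12(\theta_j-\theta_i)$,
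and the remaining gauge symmetry requires $nN_f/2$ fermions of each colour.

Expand a variation $\delta U_s=iX_sU_s$ in the orthonormal modes
$X_s=n^{-1/2}e^{2\pi ils/n}e_{ij}$, where $e_{ij}$ are the matrix units, and put
\[
q=T(2\pi l+\theta_i-\theta_j)\in(-\pi/a,\pi/a],\qquad
\hat q=\frac2a\sin\frac{qa}2 .
\]
The modes with $i=j$, $l=0$ act as $\sqrt n\,\partial/\partial\theta_i$. All
others are gauge directions. Indeed, the gauge parameter $e^{2\pi ils/n}e_{ij}$
produces $\sqrt n\,(1-e^{iqa})$ times the mode, and it acts on the fermions by
\[
J_{ij}(q)=\sum_se^{2\pi ils/n}\big(\psi^\dagger_{si}\psi_{sj}
-N_f\,\delta_{ij}\,\delta_{s\ \rm odd}\big).
\]
For a normalized physical state $\Psi$ set $\Phi=\Delta\Psi$. With
$\kappa=\sigma\beta/N$ we obtain
\begin{equation}
\langle H\rangle=\int_{\cal D}d\theta\,\Big\{\kappa\sum_i\|\partial_i\Phi\|^2
+\langle\Phi,(H_0+W)\Phi\rangle\Big\}-\kappa\,\frac{N^3-N}{12},
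\label{form}
\end{equation}
\begin{equation}
W=\kappa T^2\sum_{i,j}\sum_{q\ne0}\frac{J_{ij}(q)^\dagger J_{ij}(q)}{\hat q^2}.
\label{W}
\end{equation}
Here $H_0(\theta)$ is the fermion part of (\ref{H}) and $\|\cdot\|$ is the Fock
space norm. The constant in (\ref{form}) comes from
$\sum_i\partial_i^2\Delta=-\frac1{12}(N^3-N)\Delta$ and an integration by
parts. There is no boundary term, because $\Delta^2$ and $\|\Psi\|^2$ are
symmetric and periodic.

We need a few facts about $H_0$. Colour $i$ has momenta
$k\in T(2\pi\mathbb Z+\pi+\theta_i)$. On the pair $(\psi_k,\psi_{k+\pi/a})$ the
one-particle Hamiltonian is
$\big(\begin{smallmatrix}\bar k&m\\ m&-\bar k\end{smallmatrix}\big)$, with
$\bar k=a^{-1}\sin ka$. Its eigenvalues are $\pm\omega(k)=\pm|v(k)|$, where
$v=(\bar k,m)$. Sums and integrals over $k$ will run over one period $\pi/a$.
Use $2\pi\omega=\int dy\ln(1+\omega^2/y^2)$, and note that
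$\prod_k(y^2+\omega^2)$ equals $\cosh\beta w+\cos\theta_i$ up to a factor
independent of $\theta_i$. Since $u$ has zero mean, this gives
\begin{equation}
H_0=\beta NN_f\,e_0+\sum_iV(\theta_i)+\sum_iH_i,\qquad
V=N_fTu,\qquad e_0=-\int\frac{dk}{2\pi}\,\omega ,
\label{H0}
\end{equation}
where $H_i\ge0$ is the energy of the particles and holes of colour $i$.

The function $u$ is even, continuous and increasing on $[0,\pi]$, and
\begin{equation}
|u|\le C,\qquad u(\theta/2)-u(0)\le\tfrac12\,[u(\theta)-u(0)] .
\label{uprop}
\end{equation}
The first bound follows from $\beta w\ge2\,{\rm arsinh}(\beta|y|/2)$. For the
second, write
\[
u(\theta)-u(0)=-\beta\int\frac{dy}{2\pi}
\ln\Big(1-\frac{\sin^2(\theta/2)}{\cosh^2(\beta w/2)}\Big).
\]
This is convex in $\sin^2(\theta/2)$, and
$\sin^2(\theta/4)\le\frac12\sin^2(\theta/2)$ for $|\theta|\le\pi$.

The squared overlap of a negative energy spinor at $k$ with a positive energy
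spinor at $k'$ is
\[
S(k,k')=\frac14\Big|\frac{v(k)}{|v(k)|}-\frac{v(k')}{|v(k')|}\Big|^2 .
\]
The unit vector $v/|v|$ has total variation at most $2\pi$ on the Brillouin
zone. Therefore $F(q)=\int\frac{dk}{2\pi}S(k,k+q)$ satisfies $|F'|\le C$ and
$F\le C|q|$. A Riemann sum differs from its integral by at most the step times
the total variation, so
\begin{equation}
T\sum_kS(k,k+q)=F(q)+O(T).
\label{S1}
\end{equation}
Call $q$ \emph{hard} if $T\le|q|\le\pi/2a$. The function $F/\hat q^2$,
restricted to hard $q$, has total variation $O(1/T)$. Hence, for each pair
$i,j$ and all $\theta$,
\begin{equation}
T^2\sum_{q\ \rm hard}\sum_k\frac{S(k,k+q)}{\hat q^2}=I(T)+O(1),\qquad
I(T)=\int_{\rm hard}\frac{dq}{2\pi}\frac{F(q)}{\hat q^2}.
\label{S2}
\end{equation}
The integral $I$ diverges logarithmically as $a\to0$, but
\begin{equation}
|I(T)-I(T')|\le C\,|\ln(T/T')| .
\label{Ilog}
\end{equation}

We can now state the two bounds on $E$. Let $\lambda_j^-$ and $\lambda_j^+$ be
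the eigenvalues, in increasing order, of $h=-\kappa\,d^2/d\theta^2+V$ on
$[-\pi,\pi]$ with Neumann and Dirichlet conditions respectively. Put
\[
E_*=\beta NN_f\,[e_0+\sigma I(T)]-\kappa\,\frac{N^3-N}{12},\qquad
\Lambda=\kappa N^2+T=\beta(\sigma N+T^2).
\]
There is a constant $C_0\ge1$ such that, for $T^2\ge C_0\sigma$,
\begin{equation}
\sum_{j=1}^N\lambda_j^--C\Lambda\ \le\ E-E_*\ \le\
\sum_{j=1}^N\lambda_j^++C\Lambda\ln N .
\label{two}
\end{equation}

To prove the lower bound we discard all terms of (\ref{W}) except the hard
ones, which is allowed since each term is positive. Fix $\theta$ and a unit
Fock vector $\xi$, and let $X=\langle\xi,(1+\beta H_i+\beta H_j)\xi\rangle$.
Colour $i$ has at most $C(1+\beta x)$ modes with $\omega\le x$. By the Pauli
principle the number ${\cal N}_i$ of its particles and holes obeys
\begin{equation}
{\cal N}_i^2\le C(1+\beta H_i).
\label{pauli}
\end{equation}
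For hard $q$ write $J_{ij}(q)=B^\dagger+R_1+R_2$. The term $B^\dagger$ creates
a particle--hole pair, $R_1$ scatters particles and holes, and $R_2$
annihilates a pair. There is no $c$-number term, since $q\ne0$ modulo $\pi/a$.

Different terms of $B^\dagger$ involve different modes. Evaluating the
commutator, we find
\[
\|B^\dagger\xi\|^2\ge\langle[B,B^\dagger]\rangle
\ge N_f\sum_kS(k,k+q)-\langle{\cal N}_i+{\cal N}_j\rangle
\ge N_f\sum_kS(k,k+q)-CX .
\]
The operator $R_1$ is the second quantization of a contraction acting on
colours $i$ and $j$, so (\ref{pauli}) gives
\[
\|R_1\xi\|^2\le\langle({\cal N}_i+{\cal N}_j)^2\rangle\le CX .
\]
For $R_2$ we apply the Cauchy--Schwarz inequality with the energy of the
annihilated pair as a weight:
\[
\|R_2\xi\|^2\le N_f\sum_k\frac{S(k,k+q)}{\omega(k)+\omega(k+q)}\;
\langle H_i+H_j\rangle\le CX .
\]
The last step uses $\omega(k)+\omega(k+q)\ge a^{-1}|\sin qa|\ge2|q|/\pi$ and
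$\sum_kS\le C\beta|q|$, which follows from (\ref{S1}).

Now combine the three estimates by means of
$\|x+y\|^2\ge(1-\eta)\|x\|^2-\eta^{-1}\|y\|^2$, with
$\eta=(\beta|q|)^{-1/2}\le1$. This gives
\[
\|J_{ij}(q)\xi\|^2\ge N_f\sum_kS(k,k+q)-C(\beta|q|)^{1/2}X .
\]
The sum $T^2\sum_{\rm hard}(\beta|q|)^{1/2}/\hat q^2$ is bounded. Summing over
$q,i,j$ and using (\ref{S2}), we arrive at the operator inequality
\begin{equation}
W\ge\sigma\beta NN_f\,I(T)-C\kappa N^2-C\sigma\beta^2\sum_iH_i .
\label{Wlow}
\end{equation}
If $T^2\ge C_0\sigma$ with $C_0$ large enough, the last term is compensated by
$\sum_iH_i$ in (\ref{H0}).

In (\ref{form}) we also have
$\|\partial_i\Phi\|\ge\big|\partial_i\|\Phi\|\big|$. What remains is the
expectation value of $N$ copies of $h$ in the scalar function
$\|\Phi\|=\Delta\|\Psi\|$. This function extends antisymmetrically to the cube
$[-\pi,\pi]^N$, so the expectation value is at least
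$\sum_{j\le N}\lambda_j^-$. The lower bound in (\ref{two}) follows. Only the
norm of the state has been antisymmetrized, so the objection raised in
\cite{st} against treating the $\theta_i$ as fermions does not apply.

For the upper bound we use the trial state $\Phi=\Phi_0(\theta)\Omega(\theta)$.
Here $\Phi_0$ is the Slater determinant of the lowest $N$ Dirichlet
eigenfunctions of $h$, and $\Omega$ is a filled Dirac sea. For light quarks the
sea of $H_0$ changes too abruptly near $\theta_i=\pm\pi$. We therefore build
$\Omega$ from the real negative energy spinors belonging to
\[
\tilde v(k)=\big(\bar k,\ m+(\mu-|\bar k|)_+\big),\qquad \mu=T/N ,
\]
where $x_+=\max(x,0)$. The state $\Phi$ has $nN_f/2$ fermions of each colour
and vanishes on the boundary of ${\cal D}$, so it defines a physical state.

Let $\tilde S$ be the overlap formed with $\tilde v$. Since
$|\tilde v'|\le\sqrt2$ and $|\tilde v|\ge\max(\mu,|\bar k|)/\sqrt2$,
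\begin{equation}
\tilde S(k,k')\le\frac{C\,(k-k')^2}{(\mu+|\bar k|+|\bar k'|)^2}.
\label{St}
\end{equation}
The momenta of colour $i$ obey $|\bar k|\ge2Td_i/\pi$, where
$d_i=\pi-|\theta_i|$.

We also need the one-particle density $\varrho$ of $\Phi_0$, normalized to $N$.
By (\ref{uprop}),
\begin{equation}
\lambda_N^+-V(0)\le\kappa N^2/4+V(\pi)-V(0)\le C\Lambda .
\label{fermi}
\end{equation}
The Dirichlet heat kernel of $h-V(0)$ is bounded by the free one. At time
$1/\Lambda$ this gives
\begin{equation}
\varrho\le e^{(\lambda_N^+-V(0))/\Lambda}\sqrt{\Lambda/4\pi\kappa}
\le C\sqrt{\Lambda/\kappa}.
\label{dens}
\end{equation}
The pair density of a Slater determinant is at most
$\varrho(\theta)\varrho(\theta')$.

The derivatives of $\Phi_0$ and the potential $V$ contribute
$\sum_{j\le N}\lambda_j^+$ to (\ref{form}). The cross term between
$\partial_i\Phi_0$ and $\partial_i\Omega$ vanishes. By Wick's theorem
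$\langle J^\dagger J\rangle=N_f\sum_k\tilde S+|\langle J\rangle|^2$, and
$\langle J\rangle=0$ unless $i=j$ and $q=\pi/a$. Apart from the constants in
(\ref{form}) and (\ref{H0}), five contributions remain.

(i) For each colour and flavour, $\tilde v\ne v$ for at most one $k$, at an
energy cost of at most $2|\tilde v-v|\le2\mu$. Hence
$\langle\sum_iH_i\rangle\le2N_fT$.

(ii) Letting $k'\to k$ in (\ref{St}) and summing over $k$ gives
$\|\partial_i\Omega\|^2\le C(N^{-1}+d_i)^{-2}$. By (\ref{dens}), the
contribution to the kinetic term is at most
$C\kappa N\sqrt{\Lambda/\kappa}\le C\Lambda$.

(iii) For each hard $q$, $\tilde S\ne S$ for at most two values of $k$, so
(\ref{S2}) holds for $\tilde S$. The hard part of $W$ contributes
$\sigma\beta NN_fI(T)+O(\kappa N^2)$.

(iv) For $|q|>\pi/2a$ we have $\hat q^2\ge2/a^2$ and $\sum_k\tilde S\le n$.
There are at most $nN^2$ such terms. Only $N$ of them have
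$\langle J\rangle\ne0$, and then $|\langle J\rangle|\le nN_f$. As $Tna=1$, the
total is $O(\kappa N^2)$.

(v) Terms with $|q|<T$ occur only for $i\ne j$, and at most once for each
ordered pair. By (\ref{St}), such a term is at most
$C\kappa(N^{-1}+d_i+d_j)^{-2}$. Their total expectation value is at most
\[
C\kappa\,(\max\varrho)^2\int_0^\pi\!\!\int_0^\pi
\frac{dx\,dx'}{(N^{-1}+x+x')^2}\le C\Lambda\ln N .
\]
Adding (i)--(v) completes the proof of (\ref{two}).

It remains to evaluate the eigenvalue sums. We claim that for both boundary
conditions
\begin{equation}
\sum_{j=1}^N\lambda_j^\pm=\frac{\kappa N^3}{12}-\beta P(T)+O(\Lambda\ln N).
\label{weyl}
\end{equation}
For $e>V(0)$ let $\nu(e)$ be the number of eigenvalues below $e$, and put
$z=\sqrt{(e-V)_+/\kappa}$ and ${\cal A}(e)=\pi^{-1}\int z\,d\theta$. Let
$[-b,b]$ be the support of $z$. By Sturm's theorems, $\nu(e)$ differs by $O(1)$
from the number of zeros of a real solution of $hy=ey$. At most two of these
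zeros lie outside $[-b,b]$. Inside, set $z_1=\max(z,1/b)$ and define the
Pr\"ufer angle by $\tan\alpha=z_1y/y'$. It satisfies
\[
\alpha'=z_1\cos^2\alpha+\frac{z^2}{z_1}\sin^2\alpha
+\frac{z_1'}{2z_1}\sin2\alpha .
\]
Both $z_1$ and $z^2/z_1$ are within $1/b$ of $z$, and $z_1$ is monotone on each
half of the interval. The change of $\alpha$ is therefore $\pi{\cal A}$ up to
an error $2+\ln\max(1,bz(0))$. By (\ref{uprop}), $z\ge z(0)/\sqrt2$ for
$|\theta|\le b/2$, so $bz(0)\le C{\cal A}$. It follows that
$|\nu-{\cal A}|\le C\ln(2+{\cal A})$. Treating ${\cal A}\le2N$ and
${\cal A}>2N$ separately, we get
\[
\big|(N-\nu)_+-(N-{\cal A})_+\big|\le C\ln N .
\]
Both terms vanish for $e>V(\pi)+\kappa N^2/4$. In the identity
\[
\sum_{j\le N}\lambda_j=NV(0)+\int_{V(0)}^\infty(N-\nu)_+\,de
\]
we may thus, by (\ref{fermi}), replace $\nu$ by ${\cal A}$ at a cost
$O(\Lambda\ln N)$. The result is the least classical energy of a phase space
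region of area $2\pi N$. This is the minimum of
$\int(\kappa\pi^2N^3\rho^3/3+NV\rho)\,d\theta$ over probability densities,
which proves (\ref{weyl}).

We can now derive (\ref{main}) and (\ref{low}). First note that
\begin{equation}
0\le P(T)\le CT^4/\sigma .
\label{Pb}
\end{equation}
The left inequality follows by trying $\rho=1/2\pi$. For the right one put
$\rho=1/2\pi+\delta\rho$, use $\delta\rho\ge-1/2\pi$ to get
\begin{equation}
\frac{\pi^2}3\int\rho^3-\frac1{12}
=\frac\pi2\int\delta\rho^2+\frac{\pi^2}3\int\delta\rho^3
\ge\frac\pi3\int\delta\rho^2,
\label{quad}
\end{equation}
and complete the square in (\ref{P}).

Choose $T_0$ with $C_0\sigma\le T_0^2\le4C_0\sigma$ such that $T_0$ and $2T_0$
are both lattice temperatures. This is possible because $a^2\sigma$ is small.
Combine (\ref{two}), (\ref{weyl}) and (\ref{Ilog}), and use
$\ln(T^2/\sigma)\le\ln N+T^2/\sigma N$. For $T\ge T_0$ this gives
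\begin{equation}
f(T)=NN_f\,[e_0+\sigma I(T_0)]-P(T)+O\big((\sigma N+T^2)\ln N\big).
\label{f}
\end{equation}
All ultraviolet divergences are in the first term, which is independent of $T$.
From (\ref{conv}), (\ref{Pb}) and (\ref{f}),
\[
0\le p(T_0)\le p(2T_0)-p(T_0)=f(T_0)-f(2T_0)\le C\sigma N\ln N .
\]
Since $p(T)=p(T_0)+f(T_0)-f(T)$, we have (\ref{main}) for $T\ge T_0$. For
$T<T_0$ it holds because $0\le p(T)\le p(T_0)$ and $0\le P\le C\sigma$.

Finally, let $T_1$ be a lattice temperature between
$\sqrt\sigma(N\ln N)^{1/4}$ and twice that value. For $T\ge T_1$, (\ref{main})
and (\ref{Pb}) give $p\le CT^4/\sigma$. For $T<T_1$, (\ref{conv}) gives
$p(T)\le(T/T_1)\,p(T_1)\le CTT_1^3/\sigma$. This proves (\ref{low}).

We turn to the consequences, taking $a\to0$. With $t=N_fT^2/\sigma N$, the
unique minimizer in (\ref{P}) is
\begin{equation}
\rho(\theta)=\frac1\pi\sqrt{\big(\zeta-t\,u(\theta)\big)_+}\ ,
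\label{rho}
\end{equation}
where $\zeta$ is fixed by normalization. It is also the limiting distribution
of the Polyakov loop eigenvalues when $N\to\infty$ with $t$ fixed and $m/T$
convergent. To see this, add $\eta T\sum_i\phi(\theta_i)$ to $H$, with $\phi$
continuous and periodic. The lower bound in (\ref{two}) holds with
$V+\eta T\phi$ in place of $V$. By Weyl's law its leading term is given by
(\ref{P}) with $N_fu+\eta\phi$ in place of $N_fu$. Apply this bound to the
unperturbed ground state, subtract $E$, divide by $\eta$, and let $N\to\infty$
and then $\eta\to0^\pm$. The result is
$N^{-1}\langle\sum_i\phi(\theta_i)\rangle\to\int\rho\,\phi\,d\theta$.

For $t\ll1$ we have $\delta\rho=O(t)$, and the cubic term in (\ref{quad}) is a
relative correction of order $t$. Expanding (\ref{u}) gives
$u=(2\beta m/\pi)\sum_{j\ge1}(-1)^jj^{-1}K_1(j\beta m)\cos j\theta$, and hence
\begin{equation}
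P\simeq\frac{N_f^2T^4}{2\pi\sigma}\int u^2d\theta
=\frac{2N_f^2m^2T^2}{\pi^2\sigma}\sum_{j\ge1}\frac{K_1(j\beta m)^2}{j^2}
\ \xrightarrow{\ m/T\to0\ }\ \frac{\pi^2N_f^2T^4}{45\,\sigma}.
\label{meson}
\end{equation}
This is the pressure of $N_f^2$ species of free mesons, counted with the
classical phase space of the energy $\omega(k)+\omega(k')+\sigma|x|$. At fixed
$m$, (\ref{main}) therefore proves the meson gas law in the window
$(N\ln N)^{1/4}\ll T/\sqrt\sigma\ll N^{1/2}$.

The density (\ref{rho}) vanishes on an interval around $\theta=\pm\pi$ when
$\int\sqrt{t\,[u(\pi)-u(\theta)]}\,d\theta>\pi$. Now
\[
T^2[u(\pi)-u(\theta)]=T\int\frac{dy}{2\pi}
\ln\Big(1+\frac{\cos^2(\theta/2)}{\sinh^2(\beta w/2)}\Big)
\]
increases with $T$ from zero to infinity. So for every mass the gap opens at
exactly one temperature. For $m\gg T$ the potential is proportional to
$-\cos\theta$, as for the static quarks of \cite{gps}.

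In the 't~Hooft limit $m$ is fixed. Then $m/T\to0$ at fixed $t$, and $u$ tends
uniformly to $\theta^2/2\pi-\pi/6$. The density becomes
$\rho=\pi^{-1}\sqrt{(t/2\pi)(\theta_0^2-\theta^2)_+}$, a semicircle of radius
$\theta_0$ cut off at $\pm\pi$. It reaches $\theta_0=\pi$ at $t=8/\pi^3$, that
is, at
\begin{equation}
T_c=\Big(\frac{8\sigma N}{\pi^3N_f}\Big)^{1/2}
=\frac{2g}{\pi^{3/2}}\sqrt{\frac N{N_f}} .
\label{Tc}
\end{equation}
Put $\tau=T/T_c$ and $\overline{\theta^2}=\int\theta^2\rho\,d\theta$.
Substituting $\rho$ in (\ref{P}) and in its derivative, we find
\[
P=\sigma N^2\Big[\frac1{12}+\frac{4\tau^2}{3\pi^4}
\big(\pi^2-\theta_0^2-2\overline{\theta^2}\big)\Big],\qquad
\frac{dP}{dT}=\frac\pi3NN_fT\Big(1-\frac{3\overline{\theta^2}}{\pi^2}\Big).
\]
For $T\ge T_c$ normalization gives
$\theta_0^2=\pi^2/\tau=4\overline{\theta^2}$, so
\begin{equation}
P=\frac\pi6NN_fT^2-\sqrt{\frac{\sigma N_f}{2\pi}}\,N^{3/2}\,T
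+\frac{\sigma N^2}{12}.
\label{high}
\end{equation}
For $T\le T_c$ set $\theta_0=\pi/\sin\gamma$, with $0<\gamma\le\pi/2$. The
integrals are elementary and give
\[
\tau=\frac{\pi\sin^2\gamma}{2\gamma+\sin2\gamma},\qquad
\overline{\theta^2}=\frac{\theta_0^2}{8}\,
\frac{4\gamma-\sin4\gamma}{2\gamma+\sin2\gamma},
\]
\begin{equation}
P=\sigma N^2\Big[\frac1{12}-\frac{4\sin^2\gamma}{3(2\gamma+\sin2\gamma)^2}
\Big(\cos^2\gamma+\frac{4\gamma-\sin4\gamma}{4(2\gamma+\sin2\gamma)}\Big)\Big].
\label{below}
\end{equation}
By (\ref{main}), the formulas (\ref{high}) and (\ref{below}) give the exact
limit of $p/N^2$ at fixed $T/T_c$. For small $\gamma$, (\ref{below}) reduces to
$\sigma N^2\gamma^4/180$, in agreement with (\ref{meson}).

To find the singularity, put $\gamma=\pi/2-\delta$. Up to $O(\delta^5)$ we have
$2\gamma+\sin2\gamma=\pi-\frac43\delta^3$ and
$4\gamma-\sin4\gamma=2\pi-\frac{32}3\delta^3$. Therefore
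$1-\tau=\delta^2+O(\delta^3)$ and
$3\overline{\theta^2}/\pi^2=3/(4\tau)-2\delta^3/\pi+O(\delta^5)$. The specific
heat of the limiting theory is
\begin{equation}
T\frac{d^2P}{dT^2}=\frac\pi3NN_fT\times
\begin{cases}
1,& T\ge T_c,\\[1mm]
1-\dfrac3\pi\sqrt{1-\tau}+O(1-\tau),& T\uparrow T_c .
\end{cases}
\label{cv}
\end{equation}
The pressure thus has a singular part proportional to $(T_c-T)^{5/2}$. There is
no latent heat, and the entropy at $T_c$ is one quarter of that of free quarks.
The specific heat rises with infinite slope to the free quark value and equals
it at all higher temperatures. The exponent $5/2$ comes from the cusp of $u$ at
$\theta=\pm\pi$, which is absent for static quarks.

These results also settle the disagreement described at the beginning. The
semicircle of \cite{dmw}, whose energy corresponds to the middle term of
(\ref{high}), is correct for $T\ge T_c$. It fails below $T_c$, where the
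distribution is cut off at $\pm\pi$ instead of spreading along the line. The
uniform distribution of \cite{st} is correct for $T\ll T_c$, which includes
every temperature held fixed as $N\to\infty$. The phase change anticipated in
\cite{hz} lies between these regimes, at (\ref{Tc}).

Some questions remain open. At fixed $T$ the bound (\ref{low}) excludes a term
of order $N$, but it is weaker than the expected $p=O(N^0)$. We have not
treated $SU(N)$, and we have bounded all continuum limit points at finite $N$
without showing that they coincide. In four dimensions the convexity argument
is still available, but gluons are expected to deconfine at a temperature
independent of $N$. The long interval $\sqrt\sigma\ll T\ll T_c$, in which the
coupling is weak on the thermal scale while the pressure is still that of
mesons, is special to two dimensions, and the proof depends on it.

\end{document}
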